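\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp constants for space-time nonlocal equations]
{The sharp $L_p$-constant and an $L_q(L_p)$-theory for time-fractional equations with L\'evy operators}
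\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the maximal $L_p$-regularity estimate for the equation
$$
\partial_t^\alpha u=\cL u+M(t)u+f,\quad t>0,\ x\in\bR^d\,;\quad u(0,\cdot)=u_0 .
$$
Here $\alpha\in(0,1]$, $\cL$ is the generator of any symmetric L\'evy process, for instance $\phi(\Delta)$ with any Bernstein function $\phi$, and $M(t)$ is a family of L\'evy generators which is only measurable in $t$. For $u_0=0$ we prove
$$
\|\cL u\|_{L_p((0,T)\times\bR^d)}\le c_p\|f\|_{L_p((0,T)\times\bR^d)},\qquad 1<p<\infty,
$$
where $c_p$ is Choi's constant for martingale transforms. For each $\alpha$, $d$ and $\cL\ne0$, with $M=0$, no smaller constant works for all $T$. We also obtain unique solvability in $L_q(L_p)$ for all $p,q>1$, with constants independent of $d$, $\alpha$ and $\cL$, the exact class of initial data, and weak-type endpoint estimates. The proofs rest on an obstacle decomposition and use no kernel estimates.
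\end{abstract}

\maketitle

\section{Introduction}

A fractional time derivative models the trapping of diffusing particles, and a nonlocal spatial operator models their jumps. Kim, Park and Ryu \cite{KPR} studied an equation with both features,
\begin{equation}\label{eq:kpr}
\partial_t^\alpha u=\phi(\Delta)u+f,\quad t>0\,;\quad u(0,\cdot)=u_0,
\end{equation}
where $\alpha\in(0,1)$, $\phi(\Delta)=-\phi(-\Delta)$, and $\phi$ is a Bernstein function such that, for some $c,\delta_0>0$,
\begin{equation}\label{eq:scaling}
c(R/r)^{\delta_0}\le\phi(R)/\phi(r),\qquad 0<r<R<\infty .
\end{equation}
Their main theorem \cite[Theorem 2.8]{KPR} asserts unique solvability in Sobolev spaces and, for $u_0=0$, the estimate
\begin{equation}\label{eq:kprest}
\|\phi(\Delta)u\|_{L_q((0,T);L_p)}\le N_0\|f\|_{L_q((0,T);L_p)},\qquad N_0=N_0(\alpha,d,\phi,p,q).
\end{equation}

In this article we consider, for $\alpha\in(0,1]$, the more general equation
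\begin{equation}\label{eq:main}
\partial_t^\alpha u=\cL u+M(t)u+f,\quad 0<t<T\,;\quad u(0,\cdot)=u_0 .
\end{equation}
The operator $\cL$ generates a symmetric L\'evy process, on which we impose no scaling, smoothness or nondegeneracy condition. The operators $M(t)$ are L\'evy generators depending measurably on $t$. Our main purpose is to determine the constant. For $u_0=0$ we prove
\begin{equation}\label{eq:introest}
\|\cL u\|_{L_q((0,T);L_p)}\le \Theta_{p,q}\,c_p\,\|f\|_{L_q((0,T);L_p)},
\end{equation}
where $\Theta_{p,q}$ is explicit, $\Theta_{p,p}=1$, and $c_p$ is the best constant for martingale transforms with multipliers $0$ and $1$. We also show that a constant independent of $T$ cannot be less than $c_p$. Thus, \emph{for $p=q$, the best $N_0$ in \eqref{eq:kprest} is exactly $c_p$, whatever $\alpha$, $d$ and $\phi\neq0$ are}. Likewise, solutions of \eqref{eq:kpr} with $u_0=0$ satisfy the sharp inequality
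$$
\|\partial_t^\alpha u+\phi(\Delta)u\|_{L_p((0,T)\times\bR^d)}\le(p^*-1)\|f\|_{L_p((0,T)\times\bR^d)} .
$$
To our knowledge these constants were not known even for the heat equation. For $p\ne q$ we only locate the best constant between $c_p$ and $\Theta_{p,q}c_p$.

We now describe the closest earlier results. With an unspecified constant, \eqref{eq:kprest} for an arbitrary Bernstein function follows from the theory of Volterra equations \cite[Theorem 8.7]{Pruss}. Kernel methods were extended to slowly varying symbols in \cite{KP} and to anisotropic operators in \cite{CKPS}. Time-measurable coefficients were treated in \cite{DK} for second-order operators and in \cite{DL} for kernels comparable to $|y|^{-d-\sigma}$. Dong and Ryu \cite{DR} recently proved weighted mixed-norm estimates for time-measurable kernels of a fixed order $\sigma$. Their constants are not explicit and depend on $d$. We do not treat weights or $x$-dependent kernels. For $\alpha=1$, dimension-free estimates for second-order equations are due to Krylov and Priola \cite{KrP}, and maximal regularity for symmetric contraction semigroups is due to Lamberton \cite{La}. Egert, Giesselmann and Hoffmann \cite{EGH} obtained an explicit constant in Lamberton's theorem, with the optimal linear growth in $p^*$. Our proof gives the exact constant there as well (Remark \ref{rem:general}). For elliptic ratios of symmetric L\'evy exponents, the constants $p^*-1$ and $c_p$ appear in \cite{BB,BO}. Trace theorems for time-fractional equations can be found in \cite{KW,CLSW}.

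Our method combines two known tools. The first is the obstacle decomposition of Br\'ezis and Strauss \cite{BS}. Its use for dimension-free weak-type bounds is due to Ouyang, Spector and Stockdale \cite{OSS}, and the dominated form that we need is due to Ba\~nuelos, Hormozi and Volberg \cite{BHV}. The second is the function of Burkholder and \v{S}ver\'ak. Its quasiconvexity was recently proved in \cite{Ag}, which settled Iwaniec's conjecture through the integral formula of \cite{BM}. The relevance of the decomposition to that problem is noted in \cite{BHV}.

We add three steps. We prove an integral inequality for the Burkholder--\v{S}ver\'ak function and a pair of nonlocal operators, one of them not self-adjoint (Proposition \ref{prop:abstract}). We show that the extremal function of the martingale problem dominates a rescaled Burkholder function (Lemma \ref{lem:special}), which gives $c_p$ rather than $p^*/2$. Finally we apply the decomposition in the time variable alone to reach $p\ne q$ (Lemma \ref{lem:mixed}).

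Section 2 contains the assumptions and the main results. In Section 3 we prove sharp inequalities for bounded operators, and in Section 4 we deduce the a priori estimates. Lower bounds are obtained in Section 5 and initial data are treated in Section 6. The proofs of the theorems are completed in Section 7.

We close with notation. We write $L_p=L_p(\bR^d)$, $p'=p/(p-1)$, $p^*=\max\{p,p'\}$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Functions are complex-valued unless stated otherwise, and $|\Omega|$ is the measure of a set $\Omega$. An operator is called real if it preserves real-valued functions. The letter $N$ denotes constants which may change from line to line.

\section{Main results}

For $\alpha>0$ put $I^\alpha g(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}g(s)\,ds$, and let $I^0g=g$. For $\alpha\in(0,1]$ we write $\partial_t^\alpha u=g$ and $u(0)=u_0$ if $u=u_0+I^\alpha g$. Since $I^\alpha$ is injective, $g$ is determined by $u$ and $u_0$. For smooth $u$ it is the Caputo derivative.

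A \emph{L\'evy generator} $G$ is the generator in $L_p$ of the semigroup of a L\'evy process $Z$ on $\bR^d$. On smooth functions,
$$
Gv=a^{ij}D_{ij}v+b\cdot\nabla v+\int_{\bR^d}\big(v(\cdot+y)-v-y\cdot\nabla v\,1_{|y|\le1}\big)\nu(dy),
$$
where $(a^{ij})\ge0$ and $\nu$ is a L\'evy measure. Its \emph{exponent} $\psi_G$ is given by $\bE e^{i\xi\cdot Z_t}=e^{-t\psi_G(\xi)}$. For $r>0$, the operator $(1-rG)^{-1}$ is convolution with a probability measure and has symbol $(1+r\psi_G)^{-1}$.

Throughout, $\cL\neq0$ is a L\'evy generator with real exponent $\psi$. For $\gamma\in\bR$ let $H_p^{\psi,\gamma}=(1-\cL)^{-\gamma/2}L_p$, normed so that $(1-\cL)^{\gamma/2}:H_p^{\psi,\gamma}\to L_p$ is an isometry. For $\gamma<0$ this is a completion of $L_p$, and $H_p^{\psi,2}$ is the domain of $\cL$. Set
$$
\bH^{\psi,\gamma}_{q,p}(T)=L_q((0,T);H_p^{\psi,\gamma}),\qquad \bL_{q,p}(T)=L_q((0,T);L_p).
$$

\begin{assumption}\label{ass}
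(i) Each $M(t)$ is a L\'evy generator, possibly zero, and $\psi_{M(t)}(\xi)$ is measurable in $t$ for every $\xi$.

(ii) The domain of $M(t)$ contains $H_p^{\psi,2}$, and there is $\Lambda<\infty$ such that $\|M(t)v\|_{L_p}\le\Lambda\|v\|_{H_p^{\psi,2}}$ for all $t$ and $v$.
\end{assumption}

Being a Fourier multiplier, $M(t)$ commutes with $(1-\cL)^{\gamma/2}$, and so maps $H_p^{\psi,\gamma+2}$ to $H_p^{\psi,\gamma}$. The assumption covers the following cases.
\begin{enumerate}
\item $M=0$. This includes \eqref{eq:kpr} for every nonzero Bernstein function with $\phi(0+)=0$, with $\psi(\xi)=\phi(|\xi|^2)$.
\item Let $\cL$ have diffusion matrix $a$ and L\'evy measure $\nu$. Let $\cL+M(t)$ be the symmetric generator with measurable matrix $a(t)$ and measure $\rho(t,y)\nu(dy)$, where $a\le a(t)\le Ka$, $1\le\rho\le K$, and $\rho$ is measurable and even in $y$. See Remark \ref{rem:example}.
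\item The possibly nonsymmetric kernels $K(t,y)$ of \cite[Section 2]{DL}, with $\cL$ a small multiple of $-(-\Delta)^{\sigma/2}$. The bound (ii) is given there.
\end{enumerate}

\begin{definition}\label{def:sol}
Let $u_0\in H_p^{\psi,\gamma}$ and $f\in\bH^{\psi,\gamma}_{q,p}(T)$. A \emph{solution} of \eqref{eq:main} is a function $u\in\bH_{q,p}^{\psi,\gamma+2}(T)$ such that $u=u_0+I^\alpha(\cL u+Mu+f)$ for almost all $t$. We put
$$
[u_0]:=\Big(\int_0^T\|\cL(1-t^\alpha\cL)^{-1}u_0\|^q_{H_p^{\psi,\gamma}}\,dt\Big)^{1/q}.
$$
\end{definition}

The integral equation itself forces $u_0\in H_p^{\psi,\gamma}$, so this requirement loses nothing.

Next we define the constants. For $\theta_1,\theta_2\in\bR$, let $c_p(\theta_1,\theta_2)$ be the least $c$ such that
$$
\Big\|\sum_{k=0}^n\epsilon_kd_k\Big\|_p\le c\,\Big\|\sum_{k=0}^nd_k\Big\|_p
$$
for all finite real martingale difference sequences $(d_k)$ and all numbers $\epsilon_k\in\{\theta_1,\theta_2\}$. These transforms are self-adjoint, so $c_p(\theta_1,\theta_2)=c_{p'}(\theta_1,\theta_2)$. Burkholder \cite{Bu} proved that $c_p(1,-1)=p^*-1$. Hence $c_p:=c_p(1,0)$ satisfies $1\vee(p^*/2-1)\le c_p\le p^*/2$. This constant was determined by Choi \cite{Ch}; in particular,
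$$
c_p=\frac p2+\frac12\log\frac{1+e^{-2}}2+O(1/p),\qquad p\to\infty .
$$
Finally, let $\Theta_{p,p}=1$ and
$$
\Theta_{p,q}=\Big(2\,\frac{p-1}{q-1}\Big)^{1/q}\ \text{ if } q<p,\qquad
\Theta_{p,q}=\Big(2\,\frac{q-1}{p-1}\Big)^{1/q'}\ \text{ if } q>p .
$$

We can now state our results.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$, $\gamma\in\bR$, $p,q\in(1,\infty)$ and $T<\infty$, and let Assumption \ref{ass} hold. Let $u_0\in H_p^{\psi,\gamma}$ and $f\in\bH_{q,p}^{\psi,\gamma}(T)$.

(i) Equation \eqref{eq:main} has a solution if and only if $[u_0]<\infty$. The solution is unique, and with $N=N(p,q,\Lambda,T)$,
\begin{equation}\label{eq:full}
\|u\|_{\bH_{q,p}^{\psi,\gamma+2}(T)}+\|\partial_t^\alpha u\|_{\bH_{q,p}^{\psi,\gamma}(T)}
\le N\big(\|f\|_{\bH_{q,p}^{\psi,\gamma}(T)}+\|u_0\|_{H_p^{\psi,\gamma}}+[u_0]\big).
\end{equation}

(ii) If $u_0=0$, then
\begin{equation}\label{eq:sharp}
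\|\cL u\|_{\bH_{q,p}^{\psi,\gamma}(T)}\le\Theta_{p,q}\,c_p\,\|f\|_{\bH_{q,p}^{\psi,\gamma}(T)} .
\end{equation}

(iii) Fix $\alpha,d,\cL,\gamma,p,q$, and let $M=0$. If \eqref{eq:sharp} holds for all $T$ and $f$ with a constant $C$ in place of $\Theta_{p,q}c_p$, then $C\ge c_p$. In particular, \eqref{eq:sharp} is optimal for $p=q$.
\end{theorem}

\begin{theorem}\label{thm:diag}
In Theorem \ref{thm:main} let $p=q$, $\gamma=0$ and $u_0=0$, and put $\cB u=\partial_t^\alpha u-Mu$. Then for all $\theta_1,\theta_2\in\bR$ and $\lambda>0$,
\begin{gather}
\|-\theta_1\cL u+\theta_2\cB u\|_{\bL_{p,p}(T)}\le c_p(\theta_1,\theta_2)\|f\|_{\bL_{p,p}(T)},\label{eq:theta}\\
\lambda\,\big|\{(t,x):|\cL u|\vee|\cB u|>\lambda\}\big|\le\|f\|_{\bL_{1,1}(T)},\label{eq:weak}\\
\lambda\,\big|\{t:\|\cL u(t)\|_{L_p}>\lambda\}\big|\le2c_p\|f\|_{\bL_{1,p}(T)}.\label{eq:weaktime}
\end{gather}
For each fixed $\alpha,d,\cL$ and $M=0$, the constants in \eqref{eq:theta} and \eqref{eq:weak} are the best ones independent of $T$.
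\end{theorem}

The bound \eqref{eq:weak} is a by-product of our proof. It can also be derived from \cite[Theorem 3.3]{BHV}, and its analogue for two self-adjoint generators is \cite[Theorem 1.3]{BHV}.

\begin{remark}\label{rem:general}
(i) The proofs of \eqref{eq:sharp}--\eqref{eq:weaktime} use Assumption \ref{ass}(ii) only to know that $Mu\in\bL_{q,p}(T)$. This is why $\Lambda$ does not enter them.

(ii) When $M=0$, the upper bounds and the solvability use only that $e^{t\cL}$ is a $C_0$-semigroup of real self-adjoint operators, on a $\sigma$-finite measure space, which are contractive in $L_1$ and $L_\infty$. Taking $\alpha=1$ and $p=q$, we find that $c_p$ is the best constant in Lamberton's theorem for this class of semigroups.
\end{remark}

\begin{remark}\label{rem:besov}
We compare the condition $[u_0]<\infty$ with the one in \cite{KPR}, taking $\gamma=0$.

(i) Let $\alpha q>1$ and $\vartheta=1-1/(\alpha q)$. Then
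$$
[u_0]^q=\frac1\alpha\int_0^{T^\alpha}\big(r^{1-\vartheta}\|\cL(1-r\cL)^{-1}u_0\|_{L_p}\big)^q\frac{dr}r ,
$$
so the admissible data form the space $(L_p,H_p^{\psi,2})_{\vartheta,q}$; see \cite[Section 1.14]{Tr}. Under \eqref{eq:scaling} this space contains the Besov space $B_{p,q}^{\phi,2-2/\alpha q}$ of \cite{KPR}. Indeed, let $v_j$ be the Littlewood--Paley pieces of $u_0$ and let $\lambda_j=\phi(2^{2j})$. By \cite[Remark 2.4]{KPR}, $\|\cL v_j\|_{L_p}\le N\lambda_j\|v_j\|_{L_p}$, and therefore
$$
r^{1-\vartheta}\|\cL(1-r\cL)^{-1}u_0\|_{L_p}\le N\sum_{j\ge0}\big((r\lambda_j)^{1-\vartheta}\wedge(r\lambda_j)^{-\vartheta}\big)\lambda_j^\vartheta\|v_j\|_{L_p}.
$$
By \eqref{eq:scaling} the $\lambda_j$ grow geometrically, and Schur's test gives $[u_0]^q\le N\sum_j\lambda_j^{\vartheta q}\|v_j\|_{L_p}^q$. The series is equivalent to the $q$-th power of the Besov norm.

(ii) Let $\alpha q<1$. Since $\|\cL(1-t^\alpha\cL)^{-1}\|\le2t^{-\alpha}$, the admissible data are exactly the elements of $L_p$. In this range $B_{p,q}^{\phi,2-2/\alpha q}$ has negative order and is not contained in $L_p$. Solutions in the sense of \cite{KPR} satisfy the integral equation of Definition \ref{def:sol}. Hence the assertion on initial data in the arXiv version of \cite[Theorem 2.8]{KPR} cannot hold for $\alpha q<1$. Theorem \ref{thm:main}(i) gives the correct class for all $\alpha q$.
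\end{remark}

\section{Estimates for bounded generators}

In this section $E$ is a $\sigma$-finite measure space. We begin with a Banach-valued version, for bounded operators, of the dominated decomposition \cite[Theorem 2.1]{BHV}.

\begin{lemma}\label{lem:decomp}
Let $(X,|\cdot|)$ be a Banach space and $\cK$ a linear operator on $L_1(E;X)$. Suppose that $|\cK w|\le\cK_0|w|$ a.e.\ for all $w$, where $\cK_0$ is a positive linear operator on $L_1(E)$ of norm less than $1$. Let $\kappa,\lambda>0$ and $f\in L_1(E;X)$. Then there are $w,g\in L_1(E;X)$ and nonnegative $z,m\in L_1(E)$ such that, with $\Omega=\{z>0\}$,
\begin{gather*}
f=g+\kappa(I-\cK)w,\qquad |w|\le z,\qquad |g|\le m\le\lambda,\qquad\int_Em\le\int_E|f|,\\
m=\lambda\ \text{ on }\Omega,\qquad m=|f|+\kappa\cK_0z\ \text{ on }E\setminus\Omega .
\end{gather*}
\end{lemma}

\begin{proof}
The map $z\mapsto\kappa^{-1}(|f|+\kappa\cK_0z-\lambda)_+$ is a strict contraction of the positive cone of $L_1(E)$. Let $z$ be its fixed point, and put
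$$
h=|f|+\kappa\cK_0z,\qquad m=h\wedge\lambda=h-\kappa z .
$$
Then $m$ has the stated values, and $\int m=\int|f|+\kappa\int(\cK_0z-z)\le\int|f|$.

Let $\beta=\kappa z/h\in[0,1]$, with $\beta=0$ where $h=0$. The map $w\mapsto\kappa^{-1}\beta(f+\kappa\cK w)$ is a strict contraction of $L_1(E;X)$, and it preserves the closed set $\{|w|\le z\}$. Let $w$ be its fixed point and $g=(1-\beta)(f+\kappa\cK w)$. Then $g+\kappa w=f+\kappa\cK w$ and $|g|\le(1-\beta)h=m$.
\end{proof}

The Burkholder--\v{S}ver\'ak function on $\bC^2$ is
$$
S(a,b)=\begin{cases}\re(a\bar b)&\text{if }|a+b|+|a-b|\le2,\\ |a+b|-1&\text{otherwise.}\end{cases}
$$
It has the following properties:
\begin{gather}
S(a,b)\ge|a+b|-1,\qquad S(a,b)\ge\re(a\bar b)\ \text{ if }|a+b|\le2,\label{eq:S1}\\
|S(a,b)-S(a_1,b_1)|\le|a-a_1|+|b-b_1|,\label{eq:S2}\\
1_{\{|a|\vee|b|>1\}}\le|a+b|-S(a,b).\label{eq:S3}
\end{gather}
To check them, put $x=|a+b|$ and $y=|a-b|$, so that $\re(a\bar b)=(x^2-y^2)/4$. Then
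$$
4\big(\re(a\bar b)-(x-1)\big)=(2-x)^2-y^2 .
$$
This gives \eqref{eq:S1} and the continuity of $S$. On the convex set $\{x+y\le2\}$ we have $|a|,|b|\le1$. Thus each of the two formulas satisfies \eqref{eq:S2} along segments in its region, and so does $S$. On the same set $S\le x^2/4\le x$, while outside it $x-S=1$. This proves \eqref{eq:S3}.

For $1<p<2$ and real $a,b$, put $\mu=|a|\vee|b|$ and
$$
H_p(a,b)=\Big(1-\frac p2\Big)\mu^p+\frac p2\,ab\,\mu^{p-2},\qquad H_p(0,0)=0 .
$$
This is a multiple of Burkholder's function. For real arguments the first region in the definition of $S$ is $\{\mu\le1\}$, and $|a+b|\mu=\mu^2+ab$. Hence, as in \cite{BM},
\begin{equation}\label{eq:mellin}
\begin{aligned}
\int_0^\infty\lambda^{p-1}S\Big(\frac a\lambda,\frac b\lambda\Big)d\lambda
&=\frac{|a+b|\mu^{p-1}}{p-1}-\frac{\mu^p}p+\frac{ab\,\mu^{p-2}}{2-p}\\
&=\frac{2H_p(a,b)}{p(p-1)(2-p)} .
\end{aligned}
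\end{equation}
The integral of the absolute value is at most $N(p)\mu^p$.

\begin{lemma}\label{lem:special}
Let $1<p<2$, $\theta_1\ne\theta_2$ and $c=c_p(\theta_1,\theta_2)$. There are $s,m>0$ such that
$$
W(a,b):=c^p|a+b|^p-|\theta_1a+\theta_2b|^p\ge m\,H_p(a/s,\,sb),\qquad a,b\in\bR .
$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} We recall Burkholder's construction \cite{Bu}. Let
$$
F(a,b)=\inf\bE\,W(a+X_n,b+Y_n),
$$
where the infimum is over all $n$ and all finitely valued martingales $(X_k,Y_k)_{k\le n}$ starting at $(0,0)$ in which $X$ moves only at odd steps and $Y$ only at even steps. Then $F\le W$, $F$ is even and homogeneous of degree $p$, and $F(0,0)=0$ by the definition of $c$. Attaching two such martingales to an initial horizontal or vertical step shows that $F$ is convex in each variable. In particular,
$$
0=F(0,0)\le\tfrac14F(a,b)+\tfrac14W(a,-b)+\tfrac12W(-a,0).
$$
Thus $F$ is finite and, being separately convex, continuous.

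\textbf{Step 2.} Evenness and convexity give $F(0,1)\ge0$. Also $F(-1,1)\le W(-1,1)=-\delta$, where $\delta=|\theta_1-\theta_2|^p>0$. By convexity in $a$, we get $F(a,1)\ge\delta a$ for $a>0$. In the same way $F(1,b)\ge\delta b$ for $b>0$. By homogeneity,
$$
F(s,1/s)\ge\delta\,(s^{2-p}\vee s^{p-2}),\qquad s>0 .
$$
Therefore $F(s,1/s)$ attains a minimum $m>0$ at some $s>0$. Put $G(a,b)=F(sa,b/s)/m$. Then
$$
G(a,b)\ge(ab)^{p/2}\quad\text{for }a,b>0,\qquad G(1,1)=1 .
$$

The convex function $G(1,\cdot)$ touches $b^{p/2}$ from above at $b=1$. So $p/2$ is a subgradient there, and $G(1,b)\ge1-\frac p2+\frac p2b$ for all $b\in\bR$. By evenness and homogeneity,
$$
G(a,b)\ge\Big(1-\frac p2\Big)|a|^p+\frac p2\,ab\,|a|^{p-2},\qquad a\ne0 .
$$
The same holds with the roles of $a$ and $b$ exchanged. Hence $G\ge H_p$, and
$$
W(a,b)\ge F(a,b)=mG(a/s,sb)\ge mH_p(a/s,sb).\qedhere
$$
\end{proof}

Let $\mathcal C(\rho)$ be the class of real operators $P$ on $L_2(E)$ such that $\|Pu\|_r\le\rho\|u\|_r$ for $u\in L_2\cap L_r$ and $r=1,\infty$. This class is closed under adjoints, and its members extend consistently to $L_r(E)$, $1\le r<\infty$, with norm at most $\rho$. By \cite{CK}, each such $P$ has a linear modulus $|P|$, which is a positive operator on $L_1(E)$ of norm at most $\rho$ with $|Pu|\le|P||u|$. In our application $P$ is positive, so $|P|=P$.

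\begin{definition}
A pair $(A,B)$ is \emph{admissible} if $A=\kappa_1(I-P)$ and $B=\kappa_2(I-Q)$, where $\kappa_1,\kappa_2>0$, $P\in\mathcal C(1)$ is self-adjoint, $Q\in\mathcal C(\rho)$ for some $\rho<1$, and $PQ=QP$.
\end{definition}

If $(A,B)$ is admissible, then so are $(A,B^*)$ and $(A/s,sB)$ for $s>0$. The operator $A+B$ is invertible on each $L_r(E)$ by a Neumann series. Since $A\ge0$ commutes with the accretive operator $B$,
\begin{equation}\label{eq:L2}
\re\int_EAv\,\overline{Bv}=\re\int_EA^{1/2}v\,\overline{BA^{1/2}v}\ge0,\qquad v\in L_2(E).
\end{equation}

\begin{proposition}\label{prop:abstract}
Let $(A,B)$ be admissible.

(i) For $u\in L_1(E)$ we have $\int_ES(Au,Bu)\ge0$.

(ii) For $u\in L_1(E)$ and $\lambda>0$ we have $\lambda|\{|Au|\vee|Bu|>\lambda\}|\le\|Au+Bu\|_1$.

(iii) For $1<p<\infty$, $u\in L_p(E)$ and $\theta_1,\theta_2\in\bR$,
$$
\|\theta_1Au+\theta_2Bu\|_p\le c_p(\theta_1,\theta_2)\|Au+Bu\|_p .
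$$
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem:decomp} to $f=Au+Bu$ with $X=\bC$, $\lambda=2$, $\kappa=\kappa_1+\kappa_2$,
$$
\kappa\cK=\kappa_1P+\kappa_2Q,\qquad\kappa\cK_0=\kappa_1|P|+\kappa_2|Q| .
$$
Let $v=u-w$. Then $Av+Bv=g\in L_1\cap L_\infty$, and so $v\in L_1\cap L_2$. We claim that
\begin{equation}\label{eq:pointwise}
S(Au,Bu)\ge\re(Av\,\overline{Bv})+|f|-m\quad\text{a.e.}
\end{equation}

On $\Omega$ we have $m=2$ and $\re(Av\,\overline{Bv})\le|g|^2/4\le1$. There \eqref{eq:pointwise} follows from $S(Au,Bu)\ge|f|-1$. Outside $\Omega$ we have $w=0$, so that
$$
|Aw|+|Bw|=\kappa_1|Pw|+\kappa_2|Qw|\le\kappa\cK_0z=m-|f| .
$$
By \eqref{eq:S2}, \eqref{eq:S1} and $|Av+Bv|\le2$,
$$
S(Au,Bu)\ge S(Av,Bv)-(m-|f|)\ge\re(Av\,\overline{Bv})+|f|-m .
$$
This proves the claim. Now integrate \eqref{eq:pointwise} and use \eqref{eq:L2} and $\int m\le\int|f|$.

(ii) Apply \eqref{eq:S3} and (i) to $u/\lambda$.

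(iii) The case $\theta_1=\theta_2$ is trivial, so let $\theta_1\neq\theta_2$. First let $1<p<2$, and let $u\in L_1\cap L_2$ be real. Take $s$ and $m$ from Lemma \ref{lem:special}, and apply (i) to the pair $(A/s,sB)$ and the function $u/\lambda$. By \eqref{eq:mellin} and Fubini's theorem, $\int H_p(Au/s,sBu)\ge0$. Thus $\int W(Au,Bu)\ge0$, which is the assertion. It extends to real $u\in L_p$ by density. For complex $u$, apply it to $\re(e^{i\omega}u)$ and integrate the $p$-th powers over $\omega\in(0,2\pi)$.

For $p=2$, expanding the square and using \eqref{eq:L2} gives the bound with the constant $|\theta_1|\vee|\theta_2|\le c_2(\theta_1,\theta_2)$. For $p>2$, note that the adjoint of $(\theta_1A+\theta_2B)(A+B)^{-1}$ is $(\theta_1A+\theta_2B^*)(A+B^*)^{-1}$, because $A$ and $B$ commute. The assertion follows from the case $p'<2$ for the pair $(A,B^*)$.
\end{proof}

\begin{remark}\label{rem:example}
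In case (2) after Assumption \ref{ass}, both $M(t)$ and $M'(t)=(K-1)\cL-M(t)$ are symmetric L\'evy generators. Apply Proposition \ref{prop:abstract}(iii) on $\bR^d$ with
$$
P=(1-\ep M(t))^{-1},\qquad Q=(1+\ep\delta-\ep M'(t))^{-1},\qquad\kappa_1=\kappa_2=1/\ep .
$$
Letting $\ep\downarrow0$ and then $\delta\downarrow0$, we get $\|M(t)v\|_{L_p}\le(K-1)c_p\|\cL v\|_{L_p}$ on the core $C_c^\infty$ of $\cL$. This verifies Assumption \ref{ass}(ii). Such bounds are known from \cite{BB,BO}.
\end{remark}

\section{Key estimates: \texorpdfstring{$L_p$ and $L_q(L_p)$}{Lp and Lq(Lp)}-estimates}

Here we prove the a priori estimates for $\gamma=0$ and $u_0=0$, by approximating the equation with admissible pairs.

Let $E_\alpha$ be the Mittag-Leffler function. For $\alpha\in(0,1]$, the function $E_\alpha(-t^\alpha)$ is completely monotone and decreases from $1$ to $0$, and its Laplace transform is $z^{\alpha-1}/(1+z^\alpha)$; see \cite[Chapter 3]{GKMR}. Hence
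$$
k_\ep(t):=-\frac d{dt}E_\alpha(-t^\alpha/\ep)=\ep^{-1/\alpha}k_1(\ep^{-1/\alpha}t),\qquad\ep>0,
$$
is a strictly positive probability density on $(0,\infty)$ with Laplace transform $(1+\ep z^\alpha)^{-1}$. On $(0,T)$ define
$$
K_\ep g(t)=\int_0^tk_\ep(t-s)g(s)\,ds,\qquad D_\ep=\ep^{-1}(I-K_\ep).
$$
The operator $K_\ep$ has norm at most $\int_0^Tk_\ep<1$ on every $L_r(0,T)$. It converges strongly to $I$ on $\bL_{q,p}(T)$ as $\ep\downarrow0$. Comparing Laplace transforms, we get
\begin{equation}\label{eq:yosida}
D_\ep I^\alpha=K_\ep,\qquad D_\ep^{-1}=\ep+I^\alpha .
\end{equation}

Let $P_\ep=(1-\ep\cL)^{-1}$ and $J_\ep u(t)=(1-\ep M(t))^{-1}u(t)$. The symbol of $J_\ep$ is measurable in $t$, so $J_\ep$ preserves measurability by Plancherel's identity and Pettis' theorem. Put
$$
A_\ep=\ep^{-1}(I-P_\ep),\qquad B_\ep=D_\ep+\ep^{-1}(I-J_\ep)=\frac2\ep\Big(I-\frac{K_\ep+J_\ep}2\Big).
$$
The operator $P_\ep$ is a self-adjoint convolution in $x$ which does not depend on $t$. It therefore commutes with $K_\ep$ and $J_\ep$. Consequently, $(A_\ep,B_\ep)$ is admissible on $E=(0,T)\times\bR^d$.

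We also have $A_\ep+B_\ep=\kappa(I-\cK)$, where $\kappa=3/\ep$ and $\cK=(P_\ep+K_\ep+J_\ep)/3$. Moreover,
\begin{equation}\label{eq:dom}
\|\cK w(t)\|_{L_p}\le\big(\cK_0\|w(\cdot)\|_{L_p}\big)(t),\qquad\cK_0:=(2I+K_\ep)/3 .
\end{equation}
Since $\kappa(I-\cK_0)=D_\ep$, the Neumann series and \eqref{eq:yosida} give
\begin{equation}\label{eq:zero}
\|(A_\ep+B_\ep)^{-1}f\|_{\bL_{q,p}(T)}\le\Big(\ep+\frac{T^\alpha}{\Gamma(1+\alpha)}\Big)\|f\|_{\bL_{q,p}(T)} .
\end{equation}
Let $\cT_\ep=A_\ep(A_\ep+B_\ep)^{-1}$.

\begin{lemma}\label{lem:mixed}
For all $p,q\in(1,\infty)$, the norm of $\cT_\ep$ on $\bL_{q,p}(T)$ is at most $\Theta_{p,q}c_p$. In addition, for $f\in\bL_{p,p}(T)$ and $\lambda>0$,
$$
\lambda|\{t:\|\cT_\ep f(t)\|_{L_p}>\lambda\}|\le2c_p\|f\|_{\bL_{1,p}(T)} .
$$
\end{lemma}

\begin{proof}
The case $q=p$ is contained in Proposition \ref{prop:abstract}(iii). Let $f\in\bL_{p,p}(T)$, and put $a(t)=\|f(t)\|_{L_p}$ and $h(t)=c_p^{-1}\|\cT_\ep f(t)\|_{L_p}$. By \eqref{eq:dom} we may apply Lemma \ref{lem:decomp} with $E=(0,T)$ and $X=L_p$, at any level $\lambda$. Then $\cT_\ep f=\cT_\ep g+A_\ep w$.

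Since $A_\ep$ acts only in $x$, we have $A_\ep w(t)=0$ for $t\notin\Omega$. Applying the case $q=p$ to $g$, we obtain
\begin{equation}\label{eq:trunc}
\int_0^T(h\wedge\lambda)^p\,dt\le\lambda^p|\Omega|+\int_0^Tm^p\,dt\le2\int_0^Tm^p\,dt .
\end{equation}
As $\int m^p\le\lambda^{p-1}\int a$, this proves the weak-type bound.

Let $\Phi_\lambda(r)=r^p$ for $r\le\lambda$, and $\Phi_\lambda(r)=\lambda^p+p\lambda^{p-1}(r-\lambda)$ for $r>\lambda$. Then
$$
m^p\le\Phi_\lambda(a)+p\lambda^{p-1}(m-a).
$$
On $\Omega$, where $m=\lambda$, this is the tangent line inequality for the convex function $\Phi_\lambda$. Outside $\Omega$, where $a\le m\le\lambda$, it is the mean value theorem. Since $\int m\le\int a$, inequality \eqref{eq:trunc} yields
$$
\int_0^T(h\wedge\lambda)^p\,dt\le2\int_0^T\Phi_\lambda(a)\,dt .
$$
For $1<q<p$, direct integration gives
\begin{align*}
\int_0^\infty(h\wedge\lambda)^p\lambda^{q-p-1}d\lambda&=\frac{p}{q(p-q)}\,h^q,\\
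\int_0^\infty\Phi_\lambda(a)\lambda^{q-p-1}d\lambda&=\frac{p(p-1)}{q(q-1)(p-q)}\,a^q .
\end{align*}
Hence $\int h^q\le2\frac{p-1}{q-1}\int a^q$, and the case $q<p$ follows by density.

For $q>p$, apply the same argument to $\cT_\ep^*=A_\ep(A_\ep+B_\ep^*)^{-1}$ on $\bL_{q',p'}(T)$. The bound \eqref{eq:dom} holds for $\cK^*$, with $p'$ and $K_\ep^*$ in place of $p$ and $K_\ep$. It remains to note that $c_{p'}=c_p$ and $\Theta_{p',q'}=\Theta_{p,q}$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $u$ be a solution of \eqref{eq:main} with $\gamma=0$ and $u_0=0$. Then \eqref{eq:sharp} holds, and
$$
\|u\|_{\bL_{q,p}(T)}\le\frac{T^\alpha}{\Gamma(1+\alpha)}\|f\|_{\bL_{q,p}(T)} .
$$
If $p=q$, then \eqref{eq:theta}--\eqref{eq:weaktime} hold as well.
\end{proposition}

\begin{proof}
By \eqref{eq:yosida} and dominated convergence, as $\ep\downarrow0$,
$$
A_\ep u=-P_\ep\cL u\to-\cL u,\qquad B_\ep u=K_\ep\partial_t^\alpha u-J_\ep Mu\to\cB u\qquad\text{in }\bL_{q,p}(T).
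$$
Thus $f_\ep:=(A_\ep+B_\ep)u\to f$. The strong-type estimates follow by passing to the limit in Lemma \ref{lem:mixed}, \eqref{eq:zero} and Proposition \ref{prop:abstract}(iii).

For the weak-type estimates let $p=q$ and $u_\ep=(A_\ep+B_\ep)^{-1}f$. In $\bL_{p,p}(T)$ we have
$$
A_\ep u_\ep-A_\ep u=\cT_\ep(f-f_\ep)\to0 .
$$
Hence $A_\ep u_\ep\to-\cL u$ and $B_\ep u_\ep=f-A_\ep u_\ep\to\cB u$. If $f$ is integrable, then so is $u_\ep$. Now apply Proposition \ref{prop:abstract}(ii) to $u_\ep$, apply Lemma \ref{lem:mixed} to $f$, and use Fatou's lemma along an a.e.\ convergent subsequence.
\end{proof}

\section{Lower bounds}

In this section $M=0$. We realize martingale transforms by separating frequencies, following Bourgain \cite{Bo} and Geiss, Montgomery-Smith and Saksman \cite{GMS}.

Choose a unit vector $e$ such that $s\mapsto\psi(se)$ is not identically zero. Since $\sqrt\psi$ is even and subadditive, the zeros of this function form a proper closed subgroup of $\bR$. So there is $s_0>0$ such that $\psi(se)>0$ for $0<|s|<s_0$. For $\zeta=(\tau,s)\in\bR^2$ with $0<|\zeta|<s_0$, set
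$$
\sigma(\zeta)=\psi(se)+(i\tau)^\alpha\ne0,\qquad
m(\zeta)=\frac{\theta_1\psi(se)+\theta_2(i\tau)^\alpha}{\sigma(\zeta)} .
$$
The function $m$ is continuous, $m(0,s)=\theta_1$ and $m(\tau,0)=\theta_2$.

Let $G$ be a L\'evy generator on $\bR^d$, $g=e^{i\xi\cdot x}$, and $h=\eta(x/R)$ with $\eta\in C_c^\infty$ and $R\ge1$. Then
$$
G(gh)+\psi_G(\xi)gh=gGh+2a^{ij}D_igD_jh+\int(g(\cdot+y)-g)(h(\cdot+y)-h)\,\nu(dy).
$$
By Taylor's formula and Minkowski's inequality, for $1\le r<\infty$ the $L_r$-norm of the right side is at most
\begin{equation}\label{eq:error}
NR^{d/r}\Big(R^{-1}+\int_{|y|>1}\Big(1\wedge\frac{|y|}R\Big)\nu(dy)\Big)=o(R^{d/r}),\qquad R\to\infty .
\end{equation}
This applies to $\cL$. It also applies to $-\partial_t^\alpha$, which on $C_c^\infty(0,\infty)$ agrees with the L\'evy generator on $\bR$ with exponent $(i\tau)^\alpha$.

\begin{lemma}\label{lem:lower}
Let $p,q\in(1,\infty)$. Suppose that for all $T$ and all $u\in C_c^\infty((0,T)\times\bR^d)$,
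\begin{equation}\label{eq:hyp}
\|-\theta_1\cL u+\theta_2\partial_t^\alpha u\|_{\bL_{q,p}(T)}\le C\|\partial_t^\alpha u-\cL u\|_{\bL_{q,p}(T)} .
\end{equation}
Then $C\ge c_p(\theta_1,\theta_2)$. Also, the constant $1$ in \eqref{eq:weak} cannot be lowered uniformly in $T$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\zeta_k=(\tau_k,s_k)$, $1\le k\le n$, where the $s_k$ are linearly independent over $\mathbb Q$. For $\ell\in\mathbb Z^n$ write $\zeta(\ell)=\sum_k\ell_k\zeta_k$. Let $F=\sum_\ell F_\ell e^{i\ell\cdot\omega}$ be a trigonometric polynomial on $\bT^n$ whose frequencies satisfy $0<|\zeta(\ell)|<s_0$. We show that
\begin{equation}\label{eq:torus}
\Big\|\sum_\ell m(\zeta(\ell))F_\ell e^{i\ell\cdot\omega}\Big\|_{L_p(\bT^n)}\le C\|F\|_{L_p(\bT^n)} .
\end{equation}

Take nonzero $\chi\in C_c^\infty(0,1)$ and $\eta\in C_c^\infty(\bR^d)$. Put $\omega(t,x)=(\tau_kt+s_k\,e\cdot x)_{k\le n}$ and
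$$
u_R(t,x)=\chi(t/R)\eta(x/R)\sum_\ell\frac{F_\ell}{\sigma(\zeta(\ell))}e^{i\ell\cdot\omega(t,x)} .
$$
By \eqref{eq:error}, the operators $-\cL$ and $\partial_t^\alpha$ act on each term as multiplication by their symbols, up to an error $o(R^{1/q+d/p})$ in $\bL_{q,p}(R)$. For a continuous function $\Phi$ on $\bT^n$ with the normalized measure, we have, uniformly in $t$,
$$
R^{-d}\int_{\bR^d}|\eta(x/R)|^p\,\Phi(\omega(t,x))\,dx\to\|\eta\|_{L_p}^p\int_{\bT^n}\Phi .
$$
For exponentials this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation. Apply \eqref{eq:hyp} to $u_R$ with $T=R$, divide by $R^{1/q+d/p}$, and let $R\to\infty$. This gives \eqref{eq:torus}.

\textbf{Step 2.} Let $c<c_p(\theta_1,\theta_2)$. There are finitely valued martingale differences $d_1,\dots,d_n$ and numbers $\epsilon_k\in\{\theta_1,\theta_2\}$ such that
\begin{equation}\label{eq:bad}
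\Big\|\sum_k\epsilon_kd_k\Big\|_p>c\,\Big\|\sum_kd_k\Big\|_p .
\end{equation}
After multiplying the sequence by an independent random sign, we may assume that $\bE d_1=0$. We can then realize it on $\bT^n$ with $d_k=d_k(\omega_1,\dots,\omega_k)$ and $\int d_k\,d\omega_k=0$. Passing to Fej\'er means, we may assume that each $d_k$ is a trigonometric polynomial and that \eqref{eq:bad} still holds. The frequencies of $d_k$ have the form $(\ell_1,\dots,\ell_k,0,\dots,0)$ with $\ell_k\ne0$.

Fix $\delta>0$. Put $\zeta_k=(0,r_k)$ if $\epsilon_k=\theta_1$, and $\zeta_k=(r_k,0)$ otherwise. Choose the positive numbers $r_n,r_{n-1},\dots,r_1$ in this order, each small enough in terms of those already chosen. By the continuity of $m$, we can arrange that
$$
0<|\zeta(\ell)|<s_0,\qquad|m(\zeta(\ell))-\epsilon_k|<\delta
$$
for every $k$ and every frequency $\ell$ of $d_k$. A small perturbation of the $\zeta_k$ preserves these finitely many inequalities and makes the $s_k$ independent over $\mathbb Q$. Apply \eqref{eq:torus} to $F=\sum_kd_k$ and let $\delta\downarrow0$. By \eqref{eq:bad} we get $C>c$, and the first assertion follows.

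\textbf{Step 3.} Let $0<s<s_0$ and $0\le\chi,\eta\le1$. Put $v_R=\chi(t/R)\eta(x/R)e^{ise\cdot x}$ and $u_R=v_R/\psi(se)$. By \eqref{eq:error} with $r=1$, both $-\cL u_R$ and $\partial_t^\alpha u_R-\cL u_R$ differ from $v_R$ by $o(R^{d+1})$ in $\bL_{1,1}(R)$. So a constant $C$ which is valid in \eqref{eq:weak} for all $T$ satisfies
$$
\lambda\,|\{(t,x):\chi(t)\eta(x)=1\}|\le C\|\chi\|_{L_1}\|\eta\|_{L_1}\qquad\text{for all }\lambda<1 .
$$
Letting $\chi$ and $\eta$ tend to indicator functions, we get $C\ge1$.
\end{proof}

\section{Non-zero initial data}

In this section $\gamma=0$. For $u_0\in L_p$ set
$$
v(t)=(1-t^\alpha\cL)^{-1}u_0,\qquad h(t)=\|\cL v(t)\|_{L_p},
$$
so that $\|v(t)\|_{L_p}\le\|u_0\|_{L_p}$ and $[u_0]=\|h\|_{L_q(0,T)}$.

\begin{lemma}\label{lem:trace}
(i) If $[u_0]<\infty$, then $v=u_0+I^\alpha g$ for some $g$ with $\|g\|_{\bL_{q,p}(T)}\le[u_0]$.

(ii) If $u\in\bH^{\psi,2}_{q,p}(T)$ and $u=u_0+I^\alpha g$ with $g\in\bL_{q,p}(T)$, then
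$$
[u_0]\le\|\cL u\|_{\bL_{q,p}(T)}+3q'\|g\|_{\bL_{q,p}(T)} .
$$
\end{lemma}

\begin{proof}
(i) First let $u_0\in H_p^{\psi,2}$. Then $v'(t)=\alpha t^{\alpha-1}(1-t^\alpha\cL)^{-2}\cL u_0$ is integrable, and $v=u_0+I^\alpha g$ with $g=I^{1-\alpha}v'$. The resolvent identity gives
$$
v(t)-v(s)=(t^\alpha-s^\alpha)(1-s^\alpha\cL)^{-1}\cL v(t),\qquad0\le s\le t .
$$
Hence $\|v(t)-v(s)\|_{L_p}\le(t^\alpha-s^\alpha)h(t)$. If $\alpha=1$, this shows that $\|g(t)\|_{L_p}\le h(t)$. If $\alpha<1$, integration by parts gives
$$
\Gamma(1-\alpha)g(t)=\frac{v(t)-v(0)}{t^\alpha}+\alpha\int_0^t\frac{v(t)-v(s)}{(t-s)^{1+\alpha}}\,ds .
$$
Comparing this with the same formula for the scalar function $t^\alpha$, we get
$$
\|g(t)\|_{L_p}\le h(t)\,\partial_t^\alpha t^\alpha=\Gamma(1+\alpha)h(t)\le h(t).
$$

For general $u_0$, let $u_0^n=(1-\cL/n)^{-1}u_0$. Then $u_0^n\to u_0$ in $L_p$, and $[u_0^n-u_0]\to0$ by dominated convergence. By linearity the corresponding functions $g^n$ form a Cauchy sequence in $\bL_{q,p}(T)$, and we pass to the limit.

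(ii) Apply $\cL(1-t^\alpha\cL)^{-1}$ to $u_0=u(t)-I^\alpha g(t)$. This gives
$$
h(t)\le\|\cL u(t)\|_{L_p}+2t^{-\alpha}\|I^\alpha g(t)\|_{L_p} .
$$
Since $t^{-\alpha}I^\alpha g(t)=\Gamma(\alpha)^{-1}\int_0^1(1-r)^{\alpha-1}g(rt)\,dr$, Minkowski's inequality yields
$$
\|t^{-\alpha}I^\alpha g\|_{\bL_{q,p}(T)}\le\frac{\Gamma(1/q')}{\Gamma(\alpha+1/q')}\|g\|_{\bL_{q,p}(T)} .
$$
Finally, $\Gamma(1/q')\le q'$, and $\Gamma>2/3$ on $(0,\infty)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:diag}}

Applying the isometry $(1-\cL)^{\gamma/2}$, we may assume that $\gamma=0$.

\textbf{Step 1} (Estimates and optimality). Proposition \ref{prop:apriori} and Lemma \ref{lem:lower} give Theorem \ref{thm:main}(ii), (iii) and Theorem \ref{thm:diag}. Proposition \ref{prop:apriori} also gives uniqueness. Together with the equation, Assumption \ref{ass}(ii) and the inequality $T^\alpha/\Gamma(1+\alpha)\le2(1+T)$, it yields \eqref{eq:full} for $u_0=0$.

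\textbf{Step 2} (Existence for $u_0=0$). First let $M=0$, so that $B_\ep=D_\ep$. Put $u_\ep=(A_\ep+D_\ep)^{-1}f$. By Lemma \ref{lem:mixed}, the functions $A_\ep u_\ep$ and $D_\ep u_\ep=f-A_\ep u_\ep$ are bounded in the reflexive space $\bL_{q,p}(T)$. Along a sequence $\ep\downarrow0$ they converge weakly to some $a$ and $g$, with $a+g=f$. By \eqref{eq:yosida},
$$
u_\ep=(\ep+I^\alpha)D_\ep u_\ep\rightharpoonup u:=I^\alpha g .
$$
Moreover, $P_\ep u_\ep=u_\ep-\ep A_\ep u_\ep\rightharpoonup u$ and $-\cL P_\ep u_\ep=A_\ep u_\ep\rightharpoonup a$. The graph of $\cL$ in $\bL_{q,p}(T)$ is weakly closed. Therefore $u\in\bH_{q,p}^{\psi,2}(T)$ and $-\cL u=a$, so $u$ is a solution.

For general $M$, consider the Banach space of functions $u=I^\alpha g\in\bH^{\psi,2}_{q,p}(T)$ with $g\in\bL_{q,p}(T)$, normed by the left side of \eqref{eq:full}. The operators $\partial_t^\alpha-\cL-sM$, $0\le s\le1$, map it boundedly into $\bL_{q,p}(T)$. Each family $sM$ satisfies Assumption \ref{ass} with the same $\Lambda$, so \eqref{eq:full} holds uniformly in $s$. The method of continuity gives solvability for $s=1$.

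\textbf{Step 3} (General initial data). If a solution exists, then $[u_0]<\infty$ by Lemma \ref{lem:trace}(ii). Conversely, suppose that $[u_0]<\infty$, and take $v$ and $g$ from Lemma \ref{lem:trace}(i). By Step 2 there is a solution $w$ with zero initial data and free term $f-g+\cL v+Mv$. Then $u=v+w$ solves \eqref{eq:main}. Estimate \eqref{eq:full} follows from Step 1 and the bounds for $v$, $\cL v$ and $g$ in Section 6. This completes the proofs. \qed

\begin{thebibliography}{99}

\bibitem{Ag} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{BM} A. Baernstein II and S. Montgomery-Smith, \emph{Some conjectures about integral means of $\partial f$ and $\bar\partial f$}, in: Complex Analysis and Differential Equations (Uppsala, 1997), Uppsala Univ., 1999, 92--109.

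\bibitem{BB} R. Ba\~nuelos and K. Bogdan, \emph{L\'evy processes and Fourier multipliers}, J. Funct. Anal. 250 (2007), 197--213.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BO} R. Ba\~nuelos and A. Os\k{e}kowski, \emph{Martingales and sharp bounds for Fourier multipliers}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 251--263.

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{BS} H. Br\'ezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{Bu} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem{CK} R. V. Chacon and U. Krengel, \emph{Linear modulus of a linear operator}, Proc. Amer. Math. Soc. 15 (1964), 553--559.

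\bibitem{CKPS} J.-H. Choi, J. Kang, D. Park and J. Seo, \emph{A regularity theory for evolution equations with space-time anisotropic non-local operators in mixed-norm Sobolev spaces}, arXiv:2505.00984.

\bibitem{CLSW} J.-H. Choi, J. B. Lee, J. Seo and K. Woo, \emph{On the trace theorem to Volterra-type equations with local or non-local derivatives}, arXiv:2309.00370.

\bibitem{Ch} K. P. Choi, \emph{A sharp inequality for martingale transforms and the unconditional basis constant of a monotone basis in $L^p(0,1)$}, Trans. Amer. Math. Soc. 330 (1992), 509--529.

\bibitem{DK} H. Dong and D. Kim, \emph{$L_p$-estimates for time fractional parabolic equations with coefficients measurable in time}, Adv. Math. 345 (2019), 289--345.

\bibitem{DL} H. Dong and Y. Liu, \emph{Sobolev estimates for fractional parabolic equations with space-time non-local operators}, arXiv:2108.11840.

\bibitem{DR} H. Dong and J. Ryu, \emph{Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators}, arXiv:2608.24285.

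\bibitem{EGH} M. Egert, J. Giesselmann and M. Hoffmann, \emph{Quantitative maximal $L^p$-regularity for generators of real contraction semigroups}, arXiv:2610.23357.

\bibitem{GMS} S. Geiss, S. Montgomery-Smith and E. Saksman, \emph{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. 362 (2010), 553--575.

\bibitem{GKMR} R. Gorenflo, A. A. Kilbas, F. Mainardi and S. V. Rogosin, \emph{Mittag-Leffler Functions, Related Topics and Applications}, Springer, 2014.

\bibitem{KP} J. Kang and D. Park, \emph{An $L_q(L_p)$-theory for space-time non-local equations generated by L\'evy processes with low intensity of small jumps}, arXiv:2110.01800.

\bibitem{KW} D. Kim and K. Woo, \emph{Sobolev spaces and trace theorems for time-fractional evolution equations}, arXiv:2307.03087.

\bibitem{KPR} K.-H. Kim, D. Park and J. Ryu, \emph{An $L_q(L_p)$-theory for diffusion equations with space-time nonlocal operators}, J. Differential Equations 287 (2021), 376--427. Numbering refers to the arXiv version of December 2020.

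\bibitem{KrP} N. V. Krylov and E. Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. 225 (2017), 1089--1126.

\bibitem{La} D. Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. 72 (1987), 252--262.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\bR^n$}, arXiv:2608.18068.

\bibitem{Pruss} J. Pr\"uss, \emph{Evolutionary Integral Equations and Applications}, Birkh\"auser, 1993.

\bibitem{Tr} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
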